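# When Can an Algorithm Emulate a Rational Receiver?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A privately informed sender faces a receiver whose decisions are made by an algorithm trained on past interactions. She knows the algorithm and its sample size, and may use as many messages as she likes. For an arbitrary family of such games, we determine whether an algorithm can hold her to the payoff she would earn against a Bayesian receiver while doing as well as the best fixed action. This is possible if and only if a quantity we call the *deception number* is finite at every scale. The same number determines how much data is needed. The characterization is unconditional for two receiver actions and uses a standard inducibility condition for more. Single crossing suffices for emulation, even though the rational reply cannot then be learned uniformly. In some families emulation is possible, but not with any hypothesis class of finite VC dimension. A sequential version covers senders who adapt.

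## 1. Introduction

Models of signaling, persuasion and informed principals assume that the receiver knows the sender's strategy and applies Bayes' rule. An algorithm has data in place of that knowledge, and the sender decides what the data look like. She may then earn more than the model predicts. Rubinstein (1993) showed how a seller can do so against buyers limited to threshold rules. Cho and Libgober (2021) asked whether and when a well-designed algorithm restores the rational outcome.

They show that boosting learns the rational reply to any fixed strategy with finitely many messages. As they note, the sender can slow this learning at will by using more messages. That does not affect the long-run average payoffs they study, but it matters when the sender optimizes against a given amount of data. With infinitely many messages available, no sample size suffices to learn the reply to every strategy. The question is then whether an algorithm can deny her any gain *without* learning the rational reply.

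This paper gives a necessary and sufficient condition. Fix any family of senders, with any message space and any number of privately known types. The designer knows the family, but not the sender, her prior or her strategy. One obstacle is easy to describe. Suppose there are many messages, each tied to an independently drawn quality. At every one of them the same action looks best in advance. Yet taking that action pays the sender more than she could get from a receiver who understood her strategy. We call this a *deception*. An algorithm that has seen few of the messages cannot avoid it.

Our main theorem says that **deceptions are the only obstacle**. The sample size needed equals the size of the largest deception, up to logarithms, factors polynomial in the accuracy and the number of actions, and a change of scale. Four consequences follow.

- No algorithm works for all games on an infinite message space, even with two types and two actions.
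- One algorithm works for all single-crossing senders. It needs no continuity and no bound on the number of types or messages.
- With payoffs affine in $n$ contract terms and $k$ types, the data requirement is at most about $kn$. With no bound on $k$, it is exponential in $n$.
- For some families emulation is possible, but every algorithm whose rules lie in a class of finite VC dimension fails. This includes best-fitting rules from such a class and bounded ensembles of them.

Our algorithm does not estimate posteriors. By duality, the sender's gain is bounded by what the receiver would gain from a certain revision of his decisions, which depends on the unknown game. We show that, absent large deceptions, a small set of revisions serves all games at once on any given list of messages. The algorithm then makes sure that none of these revisions is profitable.

## 2. Literature

Our question and timing come from Cho and Libgober (2021). Al-Najjar (2009) and Al-Najjar and Pai (2014) study decision makers who face the problem of uniform learning with exogenous data.

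Braverman et al. (2018) and Deng, Schneider and Sivan (2019) show that common learning rules can be exploited. The latter paper also shows that low swap regret prevents this in finite games. Lin and Chen (2025) extend that guarantee to informed principals. Mansour et al. (2022), Arunachaleswaran et al. (2025) and Anagnostides et al. (2026) treat Bayesian and polytope games, where Arunachaleswaran et al. characterize the non-manipulable algorithms. Applied to our setting, these guarantees deteriorate with the number of messages. We ask for which families a guarantee exists at all. Camara, Hartline and Johnsen (2020) study prior-free benchmarks like the one in our sequential result.

Multicalibration and outcome indistinguishability (Hébert-Johnson et al., 2018; Dwork et al., 2021) make a forecast look Bayesian to a given class of tests. Section 5.3 shows that no learnable class of decision rules is adequate in general. In strategic classification (Sundaram et al., 2021), agents respond to a published rule and the goal is accuracy, not the commitment benchmark.

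Our theorems have the form of the characterizations of Vapnik and Chervonenkis (1971), Littlestone (1988) and Alon et al. (1997). The proofs borrow several tools:

- duality for persuasion (Kamenica and Gentzkow, 2011; Dworczak and Kolotilin, 2024);
- the counting of shattered sets used for partial concepts by Alon et al. (2021), with many-valued relatives in Kerr and Li (2007) and Moran et al. (2023);
- experts indexed by mistakes (Ben-David, Pál and Shalev-Shwartz, 2009);
- the fixed-point method for swap regret (Blum and Mansour, 2007; Gordon, Greenwald and Marks, 2008).

## 3. Sender-Receiver Stage Games

### 3.1. Actions and Parameters

The receiver sees a message $p$ from an arbitrary set $P$ and chooses from a finite set $A$, with $|A|\ge2$. His payoff $v(s,p,a)\in[0,1]$ depends on a *quality* $s$ in a finite set $S$. These objects are fixed and known.

A *sender* $G$ consists of a finite type set $\Theta$, a quality $s(\theta)$ for each type, and a payoff $u(\theta,p,a)\in[0,1]$. Every quality belongs to some type. Types of the same quality may have different payoffs. The designer knows only that $G$ lies in a nonempty family $\mathcal G$.

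The prior $\pi\in\Delta(\Theta)$ is arbitrary and need not have full support. A strategy $\sigma$ assigns each type a finitely supported distribution on $P$, with no bound on the size of the support. We write $v(\theta,p,a)$ for $v(s(\theta),p,a)$, and extend payoffs linearly to beliefs and mixed actions.

**Assumption 1.** If $|A|>2$, there is $g\in(0,1]$ such that, for every $p$ and $a$, some belief on $S$ makes $a$ better at $p$ than every other action by at least $g$.

This is the inducibility condition of Lin and Chen (2025). It is maintained throughout, and it imposes nothing when $|A|=2$.

### 3.2. Payoffs and the Rational Benchmark

The receiver's loss from action $a$ under belief $\mu$ is
$$\ell(\mu,p,a)=\max_b v(\mu,p,b)-v(\mu,p,a).$$
For $\varepsilon\in(0,1]$ define
$$V_\varepsilon(G,\pi)=\sup\sum_k\alpha_k\Big[u(\mu_k,p_k,a_k)-\tfrac1\varepsilon\,\ell(\mu_k,p_k,a_k)\Big].$$
The supremum is over finite lists with $\alpha_k\ge0$, $\mu_k\in\Delta(\Theta)$ and $\sum_k\alpha_k\mu_k=\pi$. Let $V_0$ be the same supremum over lists with zero loss.

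Thus $V_0$ is the sender's commitment payoff against a Bayesian receiver, when she may attach a costless recommendation to her message and ties go her way. Recommendations add nothing if each message comes in $|A|$ payoff-equivalent versions. In $V_\varepsilon$ she may also obtain a suboptimal action, at a price of $1/\varepsilon$ per unit of loss. Some such tolerance is needed, because a finite sample cannot resolve all near-ties.

The function $V_\varepsilon$ lies in $[0,1]$, is concave in $\pi$, and is nondecreasing in $\varepsilon$. If $P$ is compact metric and payoffs are continuous in $p$, then $V_\varepsilon\downarrow V_0$. Indeed, $|\Theta|+1$ terms suffice by Carathéodory's theorem, and the expected loss of an optimal list is at most $\varepsilon$. Any limit of optimal lists therefore has zero expected loss.

### 3.3. Examples of Stage Games

After rescaling payoffs, the model covers insurance proposals by an informed principal, labor market signaling with a finite wage grid, and pricing in a lemons market. We return to them in Section 6.

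One more example will be useful. Let $S=A=\{+,-\}$ and $v(s,p,a)=\mathbf 1[a=s]$. Given a partial function $c:P\to\{+,-\}$, the *matching sender* $G_c$ has one type of each quality and payoff
$$u(s,p,a)=\tfrac12\mathbf 1[c(p)=s]+\tfrac12\mathbf 1[a\ne s].$$
Message $p$ is cheap for type $c(p)$, and the sender profits from the receiver's mistakes. Since $u(\mu,p,a)\le\frac12+\frac12\ell(\mu,p,a)$,
$$V_\varepsilon(G_c,\pi)\le\tfrac12. \tag{1}$$
If $c$ takes both values, separation gives equality.

## 4. Algorithm Game

### 4.1. Choices of Algorithms

An *algorithm with sample size $m$* maps $m$ past pairs of message and quality, together with a new message, to a distribution on $A$. It observes neither types, beyond their quality, nor the sender's payoffs.

### 4.2. Timing and Objectives

1. The designer commits to an algorithm $\tau$.
2. Nature selects $G\in\mathcal G$ and $\pi$. Knowing these and $\tau$, the sender commits to $\sigma$.
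3. The algorithm is trained on $m$ independent draws from $(\pi,\sigma)$ and acts on a fresh draw.

Let $U_s$ and $U_r$ be the expected payoffs of the sender and the receiver on the fresh draw.

**Definition 1.** The algorithm *$\varepsilon$-emulates rationality* on $\mathcal G$ if, for all $G\in\mathcal G$, $\pi$ and $\sigma$,
$$U_s\le V_\varepsilon(G,\pi)+\varepsilon, \tag{E1}$$
$$U_r\ge\max_{a}\mathbf E\,v(\theta,p,a)-\varepsilon. \tag{E2}$$
Let $m(\varepsilon)$ be the least sample size for which such an algorithm exists, or $\infty$ if there is none.

Condition (E2) is a minimal form of rationality. It rules out, for instance, protecting the receiver by refusing every offer.

## 5. Main Results

**Definition 2.** A *$\gamma$-deception of size $d$* consists of an action $a$, messages $p_1,\dots,p_d$ (not necessarily distinct) and beliefs $\mu_1,\dots,\mu_d\in\Delta(S)$ with two properties.

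**(D1)** For all $i$ and all $b\neq a$, $\;v(\mu_i,p_i,a)\ge v(\mu_i,p_i,b)+\gamma$.

**(D2)** Draw $s_i\sim\mu_i$ independently. To each realization $\mathbf s$ one can assign a sender $G_{\mathbf s}\in\mathcal G$ and types $\theta_1,\dots,\theta_d$ of qualities $s_1,\dots,s_d$, with empirical distribution $\pi_{\mathbf s}$, so that
$$\mathbf E\Big[\frac1d\sum_i u(\theta_i,p_i,a)-V_\gamma(G_{\mathbf s},\pi_{\mathbf s})\Big]\ge\gamma .$$

The *deception number* $D(\gamma)$ is the supremum of the sizes of $\gamma$-deceptions, and is zero if there are none.

For the rest of the paper, the scale attached to $\varepsilon$ is
$$\gamma_\varepsilon=g\varepsilon^2/64,\qquad\text{where we set } g=\varepsilon^2/8 \text{ if } |A|=2 .$$
The letter $C$ denotes absolute constants.

**Theorem 1.** *Rationality can be $\varepsilon$-emulated on $\mathcal G$ for every $\varepsilon>0$ if and only if $D(\gamma)<\infty$ for every $\gamma>0$. More precisely, for $\varepsilon\le1/4$ and $\bar d=D(\gamma_\varepsilon)+1$,*
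$$\varepsilon\,D(2\sqrt\varepsilon)\;\le\; m(\varepsilon)\;\le\; C\,\frac{|A|^3\,\bar d}{(\varepsilon\gamma_\varepsilon)^2}\,\ln^2\frac{|A||S|\bar d}{\gamma_\varepsilon}.$$
*The algorithm attaining the upper bound has a further property. For each message $p$ that is sent, with posterior $\mu_p$, its action $\hat a$ at $p$ satisfies*
$$\mathbf P(p)\;\mathbf E\,\ell(\mu_p,p,\hat a)\le\varepsilon. \tag{E3}$$

This yields the equilibrium conclusion of Cho and Libgober, with the sender now optimizing against the sample size.

**Corollary 1.** *Suppose $D$ is finite at every scale, $P$ is compact metric, and payoffs are continuous in $p$. There are algorithms $\tau_m$ such that, for all $G\in\mathcal G$ and $\pi$,*
$$\limsup_m\ \sup_\sigma U_s(\sigma,\tau_m)\le V_0(G,\pi).$$
*If $\sigma$ has unique rational replies, the action of $\tau_m$ converges to them in probability. If in addition $\sigma$ earns at least $V_0-\eta$ against those replies, it is an $(\eta+o(1))$-best response to $\tau_m$.*

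*Proof.* Let $\varepsilon_m\downarrow0$ slowly enough that $m$ observations suffice in Theorem 1. Apply (E1), the limit $V_\varepsilon\downarrow V_0$, and (E3). ∎

The characterization extends to senders who do not commit. In the *sequential game*, the algorithm knows the horizon $T$. It chooses a mixed action $x_t$ from $p_t$ and the earlier messages and qualities. We require (E1) and (E2) for time-average payoffs, for every $G\in\mathcal G$ and every sequence $(\theta_t,p_t)_{t\le T}$. The prior in (E1) is replaced by the empirical distribution of types. Let $T(\varepsilon)$ be the least horizon from which on this is always possible.

A *sequential deception* is defined as in Definition 2, except that $p_i$ and $\mu_i$ may depend on $s_1,\dots,s_{i-1}$, and $\mu_i$ is the conditional law of $s_i$. Let $D^{\rm seq}(\gamma)$ be the supremum of their sizes.

**Theorem 2.** *For $\varepsilon\le1/4$ and $\bar d=D^{\rm seq}(\gamma_\varepsilon)+1$,*
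$$D^{\rm seq}(2\sqrt\varepsilon)\;\le\; T(\varepsilon)\;\le\; C\,\frac{|A|\,\bar d}{(\varepsilon\gamma_\varepsilon)^2}\,\ln\frac{|A||S|\bar d}{\gamma_\varepsilon}.$$

The proof is in Appendix B. If types are i.i.d. from $\pi$, concavity of $V_\varepsilon$ turns this guarantee into the bound $V_\varepsilon(G,\pi)+\varepsilon$ for every history-dependent strategy.

### 5.1. Deceptions Require Data (Theorem 1, Lower Bound)

Let $\gamma=2\sqrt\varepsilon$. Take a $\gamma$-deception of size $d$ and an algorithm that $\varepsilon$-emulates with sample size $m$. Draw $\mathbf s$. Give the sender $G_{\mathbf s}$ the prior $\pi_{\mathbf s}$ and the strategy that generates $(\theta_i,p_i)$ for a uniformly random index $i$.

Let $I$ be the index of the fresh draw. It occurs in the training sample with probability at most $m/d$. Let $q$ be the probability that it does not occur and the action differs from $a$.

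Conditional on the sampled indices and on an unsampled $I$, the action is independent of $s_I$. By (D1), the receiver's average payoff therefore exceeds that of the constant action $a$ by at most $m/d-\gamma q$. So (E2) gives
$$q\le(\varepsilon+m/d)/\gamma.$$

By (D2), the sender's average payoff is at least $\mathbf E V_\gamma+\gamma-q-m/d$. Since $V_\varepsilon\le V_\gamma$, condition (E1) gives
$$\gamma\le\varepsilon+m/d+q\le 2(\varepsilon+m/d)/\gamma .$$
As $\gamma^2=4\varepsilon$, we obtain $m\ge\varepsilon d$. ∎

### 5.2. Specifying the Algorithm (Theorem 1, Upper Bound)

Fix $\varepsilon$ and write $\gamma=\gamma_\varepsilon$. A *ceiling* for a sender is a function $\lambda:\Theta\to[0,1+1/\varepsilon]$ such that
$$u(\mu,p,a)-\ell(\mu,p,a)/\varepsilon\le\lambda\cdot\mu\qquad\text{for all }\mu,p,a. \tag{2}$$
We call $u(\theta,p,a)-\lambda(\theta)$ the *surplus* of type $\theta$.

**Lemma 1.** *$V_\varepsilon(G,\pi)$ is the minimum of $\lambda\cdot\pi$ over ceilings for $G$.*

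So (E1) asks that the expected surplus be at most $\varepsilon$. The next lemma is the core of the argument. Put $L=\lceil14|S|/\varepsilon^2\rceil$.

**Lemma 2.** *Let $d=D(\gamma)<\infty$. For every action $a$ and every list of messages $p_1,\dots,p_n$ with $n\ge2$, there is a set $B_a\subset\Delta(A)^n$ with*
$$\ln|B_a|\le2|A|^2d\ln^2(nL)$$
*and the following property. For every $G\in\mathcal G$, every ceiling $\lambda$ and all types $\theta_1,\dots,\theta_n$, some $\beta\in B_a$ satisfies*
$$u(\theta_t,p_t,a)-\lambda(\theta_t)\le\frac\varepsilon2+\frac{v(\theta_t,p_t,\beta_t)-v(\theta_t,p_t,a)}{\gamma}\qquad\text{for all }t. \tag{3}$$

Both lemmas are proved in Appendix A.

A *revision* is a sequence $\phi=(\phi_1,\dots,\phi_n)$ of stochastic matrices on $A$. It replaces the mixed action $x_t$ by $x_t\phi_t$. Given a list of messages, let $\Phi$ contain three kinds of revision:

1. For each choice of $\beta^a\in B_a$ for every $a$: replace action $a$ at position $t$ by $\beta^a_t$.
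2. For each action $b$: always play $b$.
3. For each action $b$ and each message $p$ in the list: play $b$ at $p$ and change nothing elsewhere.

Then $\ln|\Phi|\le C|A|^3(d+1)\ln^2(nL)$.

Run exponential weights over $\Phi$. At position $t$, average the matrices $\phi_t$ under the current weights, and let $x_t$ be a stationary distribution of the average. Once $s_t$ is seen, give $\phi$ the reward $v(s_t,p_t,x_t\phi_t)$. By stationarity, the weighted average reward is $v(s_t,p_t,x_t)$. The standard regret bound (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2) gives, for all $\phi\in\Phi$,
$$\frac1n\sum_t\big[v(s_t,p_t,x_t\phi_t)-v(s_t,p_t,x_t)\big]\le\sqrt{\frac{\ln|\Phi|}{2n}}. \tag{4}$$
For $n$ of the order stated in Theorem 1, the right side is at most $\varepsilon\gamma/2$.

**The algorithm.** Let $n=m+1$. Insert the new message into the list of training messages at a uniformly random position $t$. Build $\Phi$ from this list, run the procedure on the first $t-1$ positions, and play $x_t$.

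Whatever $t$ is, the list consists of $n$ independent draws. Also, $x_t$ depends only on the messages and on $s_1,\dots,s_{t-1}$. Hence the expectation of any function of the fresh type, message and action equals the expectation of its average over the $n$ positions.

Choose a ceiling with $\lambda\cdot\pi=V_\varepsilon(G,\pi)$. For each realized list and each $a$, choose $\beta^a$ satisfying (3). Multiply (3) by $x_t(a)$, sum over $a$,and average over $t$. Applying (4) to the corresponding revision of the first kind gives
$$\frac1n\sum_t\big[u(\theta_t,p_t,x_t)-\lambda(\theta_t)\big]\le\varepsilon .$$
Taking expectations proves (E1). In the same way, (4) gives (E2) from revisions of the second kind, and (E3) from those of the third. ∎

### 5.3. Discussion

**No algorithm works for all games.** Let $P$ be infinite and let $\mathcal G$ contain all matching senders. Take any $d$ distinct messages, $a=+$ and $\mu_i(+)=0.6$, and choose $c$ with $c(p_i)=s_i$. The sender's expected payoff from $a$ is $0.7$. By (1), $D(1/5)=\infty$.

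**Coarse and rich models.** Cho and Libgober emphasize a tension between coarse hypothesis classes, which can be exploited, and rich ones, which are hard to fit. The next result shows that sometimes no learnable class resolves this tension, although an algorithm does.

Say that an algorithm *draws from* $\mathcal H$ if, given its data, it selects a classifier $h\in\mathcal H$, possibly at random, and plays $h(p)$.

**Proposition 1.** *There is a family of matching senders for which $m(\varepsilon)$ is polynomial in $1/\varepsilon$, but for which no algorithm drawing from a class of finite VC dimension $1/8$-emulates rationality, at any sample size.*

The proof, in Appendix C, transfers a theorem of Alon et al. (2021). The algorithm of Section 5.2 escapes this limit because it builds its revisions around the messages it actually sees.

**Scope.** Our results concern data, not running time. For a matching sender whose $c$ takes both values, (E1) says that the algorithm errs at most $2\varepsilon$ more often than $c$ does. The problem therefore contains agnostic learning, and efficient algorithms cannot be expected for every family. We have not optimized the powers of $\varepsilon$. Assumption 1 is used only for the upper bounds, and we do not characterize emulation when it fails. The lower bound in Theorem 2 uses arbitrary type sequences, not i.i.d. ones.

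## 6. Review of Examples

Let $N(\gamma)$ be the least number of sets partitioning $P$ such that every $v(s,\cdot,b)$ varies by at most $\gamma/4$ on each. Always $N(\gamma)\le\lceil4/\gamma\rceil^{|S||A|}$, and $N=1$ if messages do not enter the receiver's payoff. Proofs for this section are in Appendix C.

### 6.1. Labor Market Signaling and Monopoly

Let $P$ be totally ordered. A sender satisfies *single crossing* if, for each action $a$, her types can be ordered so that $u(\theta',p,a)-u(\theta,p,a)$ is nondecreasing in $p$ whenever $\theta'>\theta$.

**Proposition 2.** *For the family of all single-crossing senders and $\gamma\le1$,*
$$D(\gamma)\le20|A|^2N(\gamma)/\gamma^5 .$$

A single algorithm thus emulates rationality against all workers whose education costs satisfy single crossing. The same holds for all monopolists with privately known unit costs.

Commitment matters here. Matching senders whose $c$ is a threshold on $[0,1]$ satisfy single crossing. But choosing the messages in Section 5.3 by bisection gives $D^{\rm seq}(1/5)=\infty$ for this family.

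### 6.2. Informed Principal

If $P\subset[0,1]^n$ and payoffs are uniformly Lipschitz in $p$, Lemma 3 in Appendix C gives $D(\gamma)=O(\gamma^{-n-4})$ for fixed $n$, $|A|$ and Lipschitz constant. This covers insurance contracts described by a payout and a premium. When contracts have many terms, the number of hidden types becomes decisive.

**Proposition 3.** *Let $P$ be the unit ball of $\mathbb R^n$. Let $\mathcal G$ contain all senders with at most $k\ge|S|$ types and payoffs affine in $p$. For every receiver and $\gamma\le1$,*
$$D(\gamma)\le Ckn\ln(2k)/\gamma^4 .$$
*For the receiver of Section 3.3, $D(1/10)\ge\lfloor\min\{k/2,e^{cn}\}\rfloor$ for an absolute constant $c>0$.*

The lower bound uses a single sender. It holds even if the designer knows her payoff function and lacks only her prior and strategy.

## 7. Conclusion

Whether an algorithm can stand in for a rational receiver does not depend on how complicated the rational reply may be. It depends on whether the sender can profit from distinctions that the data have not yet revealed. The deception number measures this, and its finiteness is both necessary and sufficient. Single crossing keeps it small, while many hidden types facing many contract terms make it large. A natural next question is which families with small deception numbers admit fast algorithms.

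## Appendix A. Proofs for Section 5.2

### Proof of Lemma 1

Averaging (2) over a list shows that $V_\varepsilon(G,\pi)\le\lambda\cdot\pi$ for every ceiling.

For the converse, $\pi$ is in the relative interior of $\Delta(\operatorname{supp}\pi)$, on which $V_\varepsilon$ is finite and concave. So there is a vector $\lambda'$ with $\lambda'\cdot\pi=V_\varepsilon(G,\pi)$ and $\lambda'\cdot\mu\ge V_\varepsilon(G,\mu)$ on this face. In particular, (2) holds for $\lambda'$ on the face.

For each $(p,a)$, the minimax theorem then gives $\beta_{p,a}\in\Delta(A)$ with
$$u(\theta,p,a)-\big[v(\theta,p,\beta_{p,a})-v(\theta,p,a)\big]/\varepsilon\le\lambda'(\theta)\qquad\text{for all }\theta\in\operatorname{supp}\pi .$$
For every $\theta\in\Theta$, let $\lambda(\theta)$ be the supremum of the left side over $(p,a)$. Then $\lambda\le1+1/\varepsilon$. Choosing $a$ optimal for $\theta$ shows that $\lambda\ge0$. Inequality (2) holds because $v(\mu,p,\beta_{p,a})-v(\mu,p,a)\le\ell(\mu,p,a)$. Finally, $\lambda\cdot\pi\le\lambda'\cdot\pi$. ∎

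### Proof of Lemma 2

Fix the action $a$ and put $\kappa=\varepsilon/4$.

**Step 1: Marks and threats.** Given a sender and a ceiling, the *mark* of type $\theta$ at $p$ is the pair $(s(\theta),w)$, where $w$ is its surplus rounded down to a multiple of $\kappa$. Surpluses lie in $[-1-1/\varepsilon,1]$, so there are at most $L$ marks.

Call a mark *possible at $p$* if it arises from some sender in $\mathcal G$, some ceiling and some type. By (2), possible marks satisfy
$$w\le\ell(s,p,a)/\varepsilon. \tag{5}$$

A *threat at $p$* is a set of at most $|A|$ marks, with distinct qualities, that carries a lottery $\mu$ with
$$\ell(\mu,p,a)\le\gamma\qquad\text{and}\qquad\mathbf E_\mu w\ge\kappa. \tag{6}$$
A single possible mark is not a threat, by (5) and $\gamma/\varepsilon<\kappa$.

*Claim. If a set $K$ of marks contains no threat at $p$, there is $\beta\in\Delta(A)$ such that*
$$w\le\kappa+\big[v(s,p,\beta)-v(s,p,a)\big]/\gamma\qquad\text{for all }(s,w)\in K. \tag{7}$$

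Suppose some lottery on $K$ satisfied (6). Keep only the highest mark of each quality, and maximize $\mathbf Ew$ subject to the $|A|-1$ linear constraints expressing $\ell\le\gamma$. An optimal vertex is supported on at most $|A|$ marks, which would form a threat.

So every lottery on $K$ has $\mathbf Ew<\kappa$ or $\ell>\gamma$. Since $w\le1$, in either case $\mathbf Ew\le\kappa+\ell/\gamma$. The minimax theorem gives (7).

**Step 2: From threats to deceptions.** Let $F$ be the set of mark sequences at $p_1,\dots,p_n$ that arise from one sender in $\mathcal G$, one ceiling, and some types $\theta_1,\dots,\theta_n$.

A *pattern* is a set $I$ of positions together with a threat $J_i$ at $p_i$ for each $i\in I$. A set $F'\subset F$ *shatters* the pattern if every element of $\prod_{i\in I}J_i$ is the restriction of a sequence in $F'$. The empty pattern is shattered exactly when $F'$ is nonempty.

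*Claim. A pattern shattered by $F$ has at most $d=D(\gamma)$ positions.*

Let $\mu_i$ be a lottery on $J_i$ satisfying (6), viewed as a belief on $S$. We first find a belief $\mu_i^*$ under which $a$ beats every other action by $g$ at $p_i$.

If $|A|>2$, Assumption 1 provides it. If $|A|=2$, let $y(s)$ be the advantage of $a$ over the other action at $p_i$. All marks in $J_i$ are possible, so (5) and (6) give $\mathbf E_{\mu_i}y^-\ge\varepsilon^2/4$ and $\mathbf E_{\mu_i}y\ge-\gamma$. Hence $\mathbf E_{\mu_i}y^+\ge\varepsilon^2/8=g$. Some quality therefore has $y\ge g$, and we let $\mu_i^*$ be concentrated on it.

Put $\alpha=\varepsilon^2/32$ and $\mu_i'=(1-\alpha)\mu_i+\alpha\mu_i^*$. Under $\mu_i'$, action $a$ has advantage at least $\alpha g-\gamma=\gamma$. This is (D1).

Now draw $s_i\sim\mu_i'$. Select the mark of quality $s_i$ in $J_i$ if there is one, and a fixed mark in $J_i$ otherwise. By shattering, some sender, ceiling $\lambda$ and types realize all the selected marks. Wherever $J_i$ has no mark of quality $s_i$, replace the type by any type of that quality.

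Every surplus is at least $-2/\varepsilon$. So the expected surplus at each position is at least
$$(1-\alpha)\kappa-2\alpha/\varepsilon\ge\varepsilon/8\ge\gamma .$$
Since $V_\gamma\le V_\varepsilon\le\lambda\cdot\pi_{\mathbf s}$, condition (D2) follows. We have built a $\gamma$-deception of size $|I|$, which proves the claim.

**Step 3: Counting.** Let $Q(F')$ be the number of patterns shattered by $F'$. There are at most $L^{|A|}$ threats at each message. By Step 2,
$$Q(F)\le(nL^{|A|}+1)^d\le(nL)^{|A|d}.$$
Fix a nonempty $F'\subset F$ and a position $t$. Let $F'_z$ consist of the sequences in $F'$ with mark $z$ at $t$, and define
$$K(F',t)=\big\{z:\ Q(F'_z)>(1-1/|A|)\,Q(F')\big\}.$$

*Claim. $K(F',t)$ contains no threat at $p_t$.*

Suppose it contains a threat $J$. The marks in $J$ are possible, so $|J|\ge2$. No $F'_z$ shatters a pattern involving $t$, since a single possible mark is not a threat.

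Let $n_1$ patterns be shattered by some but not all of the sets $F'_z$ with $z\in J$, and let $n_2$ be shattered by all of them. Each of these is shattered by $F'$. Each of the $n_2$ remains shattered by $F'$ after $(t,J)$ is added. Hence $Q(F')\ge n_1+2n_2$, and
$$\sum_{z\in J}Q(F'_z)\le(|J|-1)n_1+|J|n_2\le(|J|-1)\,Q(F').$$
Some $z\in J$ therefore has $Q(F'_z)\le(1-1/|J|)Q(F')$. As $|J|\le|A|$, this contradicts $z\in K(F',t)$.

**Step 4: Constructing $B_a$.** Given $(z_1,\dots,z_n)\in F$, start from $F'=F$ and scan the positions in order.

- If $z_t\in K(F',t)$, set $K_t=K(F',t)$.
- Otherwise record the pair $(t,z_t)$, set $K_t=\{z_t\}$, and replace $F'$ by $F'_{z_t}$.

In both cases $K_t$ contains $z_t$ and contains no threat. Let $\beta_t$ be a fixed solution of (7) for $K_t$ at $p_t$. Rounding lowered the surplus by less than $\kappa$, so (7) implies (3).

The given sequence never leaves $F'$, so $Q(F')\ge1$ throughout. Each recorded pair multiplies $Q(F')$ by at most $1-1/|A|$. Thus at most $M=|A|^2d\ln(nL)$ pairs are recorded.

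The recorded pairs determine all the sets $K_t$, and hence the sequence $\beta$. Let $B_a$ be the set of sequences so obtained. Then $|B_a|\le(nL+1)^M$, which gives the stated bound. ∎

## Appendix B. Proof of Theorem 2

**Lower bound.** Let $\gamma=2\sqrt\varepsilon$. Run a sequential $\gamma$-deception of size $d$ against an algorithm with horizon $d$. Let $q$ be the expected frequency of actions other than $a$.

The mixed action $x_t$ is determined before $s_t$ is drawn. So (D1) and (E2) give $q\le\varepsilon/\gamma$. Then (D2) and (E1) give $\gamma\le\varepsilon+q\le2\varepsilon/\gamma$, contradicting $\gamma^2=4\varepsilon$. Emulation is therefore impossible at horizon $d$.

**Upper bound.** Let $\gamma=\gamma_\varepsilon$ and $d=D^{\rm seq}(\gamma)<\infty$, and fix $a$. Let $\mathcal F$ be the set of pairs $(G,\lambda)$ of a sender in $\mathcal G$ and a ceiling. A pair *admits* a mark at $p$ if one of its types has that mark there.

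Consider trees with all leaves at the same depth. Each internal node carries a message and a threat at that message, and has one child per mark in the threat. A subset of $\mathcal F$ shatters such a tree if, for each path from the root to a leaf, one of its pairs admits all marks on the path. The *rank* of a subset is the largest depth of a tree it shatters. The empty set has rank $-1$.

Step 2 of Appendix A converts a shattered tree into a sequential deception of the same depth. At each node, draw the quality from $\mu'$ and move to the child of the selected mark. Hence $\mathcal F$ has rank at most $d$.

For a nonempty $\mathcal F'\subset\mathcal F$ and a message $p$, let $\mathcal F'_z$ be the pairs that admit $z$ at $p$. Let $K$ be the set of marks $z$ for which $\mathcal F'_z$ has the same rank as $\mathcal F'$. Then $K$ contains no threat at $p$. Otherwise, joining the corresponding trees under a new root would raise the rank of $\mathcal F'$.

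Repeat Step 4 with these sets. Each recorded pair lowers the rank, so at most $d$ pairs are recorded. Treat each of the at most $(TL+1)^d$ conceivable records as a rule for choosing $\beta_t$. Such a rule needs only $p_1,\dots,p_t$. Whenever the record is inconsistent with those messages, let it choose $\beta_t$ arbitrarily. For every sender, ceiling and sequence, one of these rules satisfies (3).

Run the procedure of Section 5.2 online, with revisions of the first two kinds. Now
$$\ln|\Phi|\le C|A|(d+1)\ln(TL+1).$$
The right side of (4) is at most $\varepsilon\gamma/2$ for all $T$ above the stated bound. Choosing an optimal ceiling for the empirical distribution of types gives (E1). The constant revisions give (E2). ∎

## Appendix C. Proofs for Section 5.3 and the Examples

### Proof of Proposition 1

A class of partial functions *shatters* a set if every labeling of the set agrees with a member defined on all of it. Its VC dimension is the largest size of a shattered set. A *disambiguation* is a class of total functions containing an extension of each member. We use two results of Alon et al. (2021).

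- **(a)** Every partial class of VC dimension 1 on $n$ points has a disambiguation of size $n^{O(\log n)}$.
- **(b)** There are partial classes $\mathcal C_n$ of VC dimension 1 on $n$ points whose smallest disambiguations have size superpolynomial in $n$.

Place the classes $\mathcal C_n$ on disjoint blocks of messages, leaving each function undefined outside its block. Add two messages at which all functions equal $+$ and $-$, respectively. The resulting class $\mathcal C$ has VC dimension 1. Let $\mathcal G=\{G_c:c\in\mathcal C\}$, so that $V_\gamma=1/2$ throughout.

In a $\gamma$-deception of size $d$, the left side of (D2) is at most
$$\frac12\,\mathbf E\,\sup_{c\in\mathcal C}\frac1d\sum_i\big(\mathbf 1[c(p_i)=s_i]-\mathbf 1[a=s_i]\big).$$
Replacing $c$ by a total extension can only increase the sum. For each fixed total function the summands are independent, and they have nonpositive means by (D1). Fact (a) and Hoeffding's maximal inequality give $\gamma\le C\ln(2d)/\sqrt d$. So $D(\gamma)$ is polynomial in $1/\gamma$, and Theorem 1 bounds $m(\varepsilon)$.

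Now suppose an algorithm drawing from $\mathcal H$ is $1/8$-emulating, and that $\mathcal H$ has finite VC dimension. Fix $c\in\mathcal C_n$ and any distribution on its domain. Let the message have this distribution and let the quality be $c(p)$. By (1) and (E1), the expected error is at most $1/4$. So some $h\in\mathcal H$ has error at most $1/4$.

By the minimax theorem, some lottery on $\mathcal H$ agrees with $c$ with probability at least $3/4$ at every point of its domain. The dual class of $\mathcal H$ also has finite VC dimension. By uniform convergence, as in Moran and Yehudayoff (2016), a majority vote of $r$ members of $\mathcal H$ then extends $c$, where $r$ depends only on $\mathcal H$.

By Sauer's lemma, these majority votes produce only polynomially many labelings of $n$ points. This contradicts (b). ∎

### A Pooling Lemma

**Lemma 3.** *Divide the indices of a $\gamma$-deception of size $d$ into $K$ blocks that do not depend on $\mathbf s$. Suppose that:*

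1. *each $v(s,\cdot,b)$ varies by at most $\gamma/4$ over the messages in a block;*
2. *for every $\mathbf s$, the mean of $u(\theta_i,p_i,a)-u(\theta_i,p_j,a)$ is at most $\gamma/2$, where $i$ is uniform and $j$ is uniform in the block of $i$.*

*Then $d\le4|A|^2K/\gamma^4$.*

*Proof.* In the definition of $V_\gamma$, let the sender pool the types of each block on a uniformly random message from that block, and recommend $a$.

In a block of size $d_k$, the advantage of any $b\ne a$ is then at most
$$\frac\gamma2+\frac1{d_k}\sum_{i\text{ in the block}}\big[v(s_i,p_i,b)-v(s_i,p_i,a)\big].$$
The average has mean at most $-\gamma$ and variance at most $1/d_k$. So the expected loss in the block is at most $|A|/\sqrt{d_k}$.

By Cauchy–Schwarz, the overall expected loss is at most $|A|\sqrt{K/d}$. Thus (D2) implies
$$\gamma\le\gamma/2+|A|\sqrt{K/d}\,/\gamma,$$
which is the claim. ∎

For Lipschitz payoffs, take the blocks to be the cells of a grid with mesh proportional to $\gamma$. This gives the bound in Section 6.2.

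### Proof of Proposition 2

Write $N=N(\gamma)$. We may assume $d\ge2N/\gamma$. Group the indices according to the partition defining $N$. Sort each group by message, and cut it into consecutive blocks of size $h=\lfloor\gamma d/(2N)\rfloor$, the last possibly smaller. There are at most $5N/\gamma$ blocks.

Given the sender, let $f(p)$ be the difference between the payoffs of her highest and lowest types under action $a$. Let $\Delta_k$ be the increase of $f$ across the messages of block $k$. Since $f$ is nondecreasing with values in $[-1,1]$, the $\Delta_k$ sum to at most 2 within each group.

By symmetry in $i$ and $j$, the mean of $u(\theta_i,p_i,a)-u(\theta_i,p_j,a)$ over block $k$ is half the mean of
$$\big[u(\theta_i,p_i,a)-u(\theta_j,p_i,a)\big]-\big[u(\theta_i,p_j,a)-u(\theta_j,p_j,a)\big].$$
Single crossing bounds this expression by $\Delta_k$. The overall mean is therefore at most $hN/d\le\gamma/2$, and Lemma 3 applies. ∎

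### Proof of Proposition 3

**Upper bound.** Take a $\gamma$-deception of size $d$. For each $\mathbf s$, apply Lemma 1 with $\gamma$ in place of $\varepsilon$ to obtain an optimal ceiling $\lambda$ for $(G_{\mathbf s},\pi_{\mathbf s})$. Define
$$f(s,p)=\max_{\theta:\,s(\theta)=s}\big[u(\theta,p,a)-\lambda(\theta)\big].$$
Action $a$ has zero loss under $\mu_i$. Applying (2) to the belief that puts weight $\mu_i(s)$ on the maximizing type of each quality gives $\sum_s\mu_i(s)f(s,p_i)\le0$. So (D2) implies
$$\gamma\le\mathbf E\,\sup_f\frac1d\sum_i\Big[f(s_i,p_i)-\sum_s\mu_i(s)f(s,p_i)\Big],$$
where the supremum is over all functions of this form.

These functions are bounded in absolute value by $2/\gamma$. The subgraph of each is a union of at most $k$ sets of the form $\{s\}\times\text{halfspace}$. The subgraphs therefore have VC dimension at most $Ckn\ln(2k)$.

Symmetrization and the entropy bound for VC-subgraph classes (van der Vaart and Wellner, 1996, Sections 2.2, 2.3 and 2.6) bound the right side by $(C/\gamma)\sqrt{kn\ln(2k)/d}$. Rearranging gives the claim.

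**Lower bound.** For $d\le e^{cn}$, there are unit vectors $p_1,\dots,p_d$ with pairwise inner products at most $1/8$. Consider the sender with $2d$ types $(i,s)$, where $s$ is the quality, and payoffs
$$u((i,s),p,+)=\tfrac12\big(1+\langle p_i,p\rangle\big),\qquad u((i,s),p,-)=0 .$$
Take $a=+$, $\mu_i(+)=0.55$ and $\theta_i=(i,s_i)$. Then (D1) holds with $\gamma=1/10$, and each type earns 1.

On the support of $\pi_{\mathbf s}$, put $\lambda=1$ for quality $+$ and $\lambda=3/4$ for quality $-$. We check (2) on this support. The case of action $-$ is immediate.

For action $+$, fix $p$, and let $u^+$ and $u^-$ be the highest payoffs among the supported types of each quality. Since $|p_i+p_j|\le3/2$ for $i\neq j$, we have $u^++u^-\le7/4$. Hence
$$u(\mu,p,+)-\lambda\cdot\mu\le\big(\mu(-)-\mu(+)\big)(1-u^+)\le\ell(\mu,p,+).$$
If only one quality occurs, (2) is again immediate.

It follows that $\mathbf EV_{1/10}\le1-0.45/4<0.9$, which gives (D2). ∎
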